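\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\V}{\mathscr V}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Vc}{\mathrm{Vec}_{\C}}
\newcommand{\Vx}{\mathrm{Vec}_{\chi}}

\begin{document}

\title{Chiral vector bundles as mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chiral vector bundle is a hermitian vector bundle with a unitary automorphism. De Nittis and Gomi showed that, in rank one and in low dimension, such objects are classified up to homotopy by Chern classes and odd characteristic classes. Their proof constructs a new classifying space and computes its homotopy groups, its cohomology ring and its first Postnikov invariants. We give a short proof of the whole theorem which needs none of these steps. The mapping torus turns a chiral vector bundle over $X$ into an ordinary vector bundle over $X\times\Sp^1$. Up to a triangular change of variables, the invariants become the K\"unneth components of its first two Chern classes. The same construction gives the classification over spheres, with a correction in the unstable range.
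\end{abstract}

\maketitle
\tableofcontents

%--------------------%
\section{Introduction}

In the periodic table of topological insulators \cite{Ki,RSFL}, the gapped systems whose only symmetry is a chiral one form the class {\bf AIII}. Their phases are usually labelled by odd $K$-theory, which ignores the Chern classes of the Bloch bundle. To retain both kinds of information, De Nittis and Gomi \cite{DG} proposed the following geometric model.

\begin{definition}[Chiral vector bundles and their equivalence]\label{def:chi}
A \emph{chiral vector bundle} $(\E,\Phi)$ of rank $m$ over $X$ consists of a hermitian vector bundle $\E\to X$ of rank $m$ and a unitary automorphism $\Phi$ of $\E$. An \emph{isomorphism} $(\E,\Phi)\to(\E',\Phi')$ is a unitary isomorphism $f:\E\to\E'$ with $f\Phi=\Phi'f$. Two chiral vector bundles are \emph{equivalent} if they are isomorphic to the two ends of a chiral vector bundle over $X\times[0,1]$.
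\end{definition}

\noindent
We write $\Vx^m(X)$ for the set of equivalence classes, and $\Vc^m(X)$ for the set of isomorphism classes of ordinary complex vector bundles of rank $m$. Cohomology always has integer coefficients. The base spaces are those of \cite{DG}.

\begin{assumption}\label{ass}
$X$ is a compact, hence finite, connected CW-complex. Its dimension is denoted by $d$.
\end{assumption}

A chiral vector bundle has the Chern classes $c_k:=c_k(\E)$. It also has odd classes. Choose a bundle $\F$ with $\E\oplus\F=X\times\C^n$ and $n\geqslant2$, and regard $\Phi\oplus\Id_\F$ as a map $g:X\to\U(n)$. The ring $H^\bullet(\U(n))$ is an exterior algebra on classes $\mathfrak w_k$ of degree $2k-1$, compatible with the inclusions $\U(n)\subset\U(n+1)$ \cite{Bor}. The \emph{chiral classes} are\footnote{This is \cite[Definition 5.1]{DG}, written out for the classifying map $(\psi,g)$ constructed in the proof of \cite[Theorem 3.3]{DG}. Numbered references are to the arXiv version.}
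\begin{equation}\label{eq:w}
w_k\;=\;w_k(\E,\Phi)\;:=\;g^*\mathfrak w_k\;\in\;H^{2k-1}(X)\;.
\end{equation}
The purpose of this paper is to give a short proof of the main classification result of \cite{DG}.

\begin{theorem}[{Classification by characteristic classes, \cite[Theorem 1.4]{DG}}]\label{theo:main}
Let $X$ satisfy Assumption \ref{ass}.
\begin{enumerate}
\item[(i)] For every $d$, the map
$$
(w_1,c_1)\;:\;\Vx^1(X)\;\longrightarrow\;H^1(X)\oplus H^2(X)
$$
is an isomorphism of groups, where the operation on the left is the tensor product.
\item[(ii)] For $d\leqslant3$ and $m\geqslant2$, the following map is bijective:
$$
(w_1,c_1,w_2)\;:\;\Vx^m(X)\;\longrightarrow\;H^1(X)\oplus H^2(X)\oplus H^3(X)\;.
$$
\item[(iii)] For $d=4$ and $m\geqslant3$, the following map is bijective:
$$
(w_1,c_1,w_2,c_2)\;:\;\Vx^m(X)\;\longrightarrow\;H^1(X)\oplus H^2(X)\oplus H^3(X)\oplus H^4(X)\;.
$$
\end{enumerate}
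\end{theorem}

The proof has three steps.
\begin{enumerate}
\item[$\mathcal S$.1)] Gluing the ends of $\E\times[0,1]$ by $\Phi$ produces a vector bundle $\E_\Phi$ over $X\times\Sp^1$. This gives a bijection $\Vx^m(X)\simeq\Vc^m(X\times\Sp^1)$ (Proposition \ref{prop:torus}).\vspace{1mm}
\item[$\mathcal S$.2)] The Whitney formula expresses $c_1(\E_\Phi)$ and $c_2(\E_\Phi)$ in terms of $w_1,c_1,w_2,c_2$, as shown in Table \ref{tab} (Proposition \ref{prop:chern}).\vspace{1mm}
\item[$\mathcal S$.3)] Ordinary bundles of rank $m\geqslant2$ are classified by their first two Chern classes up to dimension $\min\{5,2m\}$ (Proposition \ref{prop:low}). Applied in dimension $d+1$, this gives exactly the ranges in (ii) and (iii).
\end{enumerate}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|}
\hline
Class on $X\times\Sp^1$ & Restriction to $X$ & Component along $\Sp^1$\\
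\hline\hline
$c_1(\E_\Phi)$ & $c_1$ & $w_1$\\
\hline
$c_2(\E_\Phi)$ & $c_2$ & $w_2+c_1w_1$\\
\hline
\end{tabular}\vspace{2mm}
\caption{\footnotesize The four invariants of $(\E,\Phi)$ are contained in two ordinary Chern classes.}\label{tab}
\end{table}

All three steps are proved in Sections \ref{sec:torus} and \ref{sec:class} from textbook facts, and no result of \cite{DG} is used. The idea of the first step comes from gauge theory \cite{Do,Du}, and the statement of the third is classical (cf.\ \cite{Pe}). Our contribution is to see that the second step links them to Theorem \ref{theo:main}, so that no new space has to be studied. Section \ref{sec:comp}, which the proof does not need, treats spheres and gives a more detailed account of earlier work.

%--------------------%
\section{From chiral to complex vector bundles}\label{sec:torus}

\subsection{Standard facts}
Every complex vector bundle over a compact Hausdorff space has a hermitian metric, and an isomorphism $f$ of hermitian bundles can be replaced by the unitary isomorphism $f(f^*f)^{-1/2}$. We therefore take all bundles to be hermitian and all isomorphisms to be unitary. Let $G_m$ be the Grassmannian of $m$-planes in $\C^\infty$. Besides the basic properties of Chern classes \cite[\S14]{MS}, we use the following facts, in which $Y$ is a finite CW-complex.

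\begin{enumerate}
\item[(F1)] Every vector bundle over $Y\times[0,1]$ is isomorphic to one of the form $\E\times[0,1]$. Moreover $\Vc^m(Y)\simeq[Y,G_m]$, and $\pi_k(G_m)\simeq\pi_{k-1}(\U(m))$ for $k\geqslant1$ \cite{Hu}.\vspace{1mm}
\item[(F2)] $H^k(Y)\simeq[Y,K(\Z,k)]$, and $c_1:\Vc^1(Y)\to H^2(Y)$ is an isomorphism of groups \cite{Hu,Ma}.\vspace{1mm}
\item[(F3)] For $k<2m$, the group $\pi_k(\U(m))$ is $\Z$ if $k$ is odd and $0$ if $k$ is even \cite{Bot1}. Theorem \ref{theo:main} needs only $k\leqslant4$.\vspace{1mm}
\item[(F4)] (Whitehead's theorem.) Suppose that a map $A\to B$ of path-connected spaces is bijective on $\pi_k$ for $k\leqslant N$ and surjective on $\pi_{N+1}$. Then $[Y,A]\to[Y,B]$ is bijective whenever $\dim Y\leqslant N$ \cite[Chapter 10, \S3]{Ma}.\vspace{1mm}
\item[(F5)] For $k=1,2$ and $m\geqslant2$ there is a bundle of rank $m$ over $\Sp^{2k}$ whose class $c_k$ generates $H^{2k}(\Sp^{2k})$.
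\end{enumerate}

\noindent
For (F5), add a trivial summand to the complex or quaternionic Hopf bundle. This Hopf bundle has complex rank $k$ and sphere bundle $\Sp^{4k-1}$, so its Euler class $c_k$ is a generator by the Gysin sequence.

\subsection{The mapping torus}
Put $\Sp^1=\R/\Z$. The \emph{mapping torus} of $(\E,\Phi)$ is
$$
\E_\Phi\;:=\;\big(\E\times[0,1]\big)\;\big/\;(p,1)\sim(\Phi p,0)\;.
$$
It is also the quotient of $\E\times\R$ by the $\Z$-action generated by $(p,s)\mapsto(\Phi p,s-1)$. Hence it is a hermitian vector bundle over $X\times\Sp^1$, and it restricts to $\E$ over $X\times\{0\}$. The construction commutes with pullbacks in $X$, with direct sums and with tensor products. The mapping torus of $\Id_\E$ is the pullback of $\E$ to $X\times\Sp^1$.

\begin{proposition}[Homotopy classification]\label{prop:torus}
For every $m$, the mapping torus induces a bijection
$$
\Vx^m(X)\;\stackrel{\simeq}{\longrightarrow}\;\Vc^m(X\times\Sp^1)\;.
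$$
\end{proposition}

\begin{proof}
Isomorphic pairs have isomorphic mapping tori. The mapping torus of a chiral vector bundle over $X\times[0,1]$ is a bundle over $X\times[0,1]\times\Sp^1$, and its two ends are isomorphic by (F1). So the map is well defined.

Let $\V$ be a bundle over $X\times\Sp^1$. Applying (F1) to its pullback to $X\times[0,1]$, we obtain a bundle $\E$ and a continuous family of isomorphisms $h_s:\E\to\V|_{X\times\{s\}}$ for $s\in[0,1]$. Since $h_0$ and $h_1$ have the same target, we can put $\Phi:=h_0^{-1}h_1$. Then $(p,s)\mapsto h_s(p)$ descends to an isomorphism $\E_\Phi\to\V$. So the map is surjective.

An isomorphism $\E_\Phi\to\E'_{\Phi'}$ pulls back to a continuous family of isomorphisms $f_s:\E\to\E'$ for $s\in[0,1]$, with $\Phi'f_1=f_0\Phi$. The automorphisms $f_0^{-1}\Phi'f_s$ make $\E\times[0,1]$ a chiral vector bundle. Its end at $s=1$ is $(\E,\Phi)$, and $f_0$ is an isomorphism from its end at $s=0$ to $(\E',\Phi')$. So the map is injective.
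\end{proof}

%--------------------%
\section{Classification in low dimension}\label{sec:class}

\subsection{Chern classes of the mapping torus}
Let $\tau$ be a generator of $H^1(\Sp^1)$. We omit pullbacks along the projections from the notation. By the K\"unneth formula, each class in $H^k(X\times\Sp^1)$ can be written uniquely as
\begin{equation}\label{eq:kunneth}
a+b\,\tau\;,\qquad\quad a\in H^k(X),\quad b\in H^{k-1}(X)\;,
\end{equation}
and $a$ is its restriction to $X\times\{0\}$. This also holds when $H^\bullet(X)$ has torsion, because $H^\bullet(\Sp^1)$ is free.

Let $\mathscr U_n$ be the mapping torus of the automorphism $(u,v)\mapsto(u,uv)$ of $\U(n)\times\C^n$. The automorphism of $X\times\C^n$ given by a map $g:X\to\U(n)$ then has mapping torus $(g\times\Id)^*\mathscr U_n$. Since $\mathscr U_n$ is trivial over $\U(n)\times\{0\}$, its total Chern class has the form
$$
c(\mathscr U_n)\;=\;1+(\sigma_1+\sigma_2+\cdots)\,\tau\;,\qquad\quad\sigma_k\in H^{2k-1}(\U(n))\;.
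$$
This is one of the usual definitions of the generators $\mathfrak w_k$. The next lemma shows that, in the two degrees we need, any other choice differs from it only by signs.

\begin{lemma}\label{lem:gen}
For $k=1,2$ and $n\geqslant2$ one has $\sigma_k=\pm\mathfrak w_k$, with a sign independent of $n$.
\end{lemma}

\begin{proof}
Pull back the rank $n$ bundle of (F5) along the collapse map $\Sp^{2k-1}\times\Sp^1\to\Sp^{2k}$, which has degree one. The result is trivial over $\Sp^{2k-1}\times\{0\}$. By Proposition \ref{prop:torus} it is therefore isomorphic to $(g\times\Id)^*\mathscr U_n$ for some $g:\Sp^{2k-1}\to\U(n)$. Its Chern class $(g^*\sigma_k)\tau$ is a generator, so $\sigma_k$ generates $H^{2k-1}(\U(n))=\Z\,\mathfrak w_k$. The sign does not depend on $n$, because $\mathscr U_{n+1}$ restricts to the sum of $\mathscr U_n$ and a trivial line bundle.
\end{proof}

\noindent
Changing the sign of $w_k$ has no effect on Theorem \ref{theo:main}. From now on we take $\mathfrak w_k=\sigma_k$ for $k=1,2$.

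\begin{proposition}\label{prop:chern}
Every chiral vector bundle $(\E,\Phi)$ satisfies
\begin{equation}\label{eq:chern}
c_1(\E_\Phi)\;=\;c_1+w_1\,\tau\;,\qquad\quad c_2(\E_\Phi)\;=\;c_2+(w_2+c_1w_1)\,\tau\;.
\end{equation}
\end{proposition}

\begin{proof}
With $\F$ and $g$ as in \eqref{eq:w}, we have $\E_\Phi\oplus\F_{\Id}\simeq(g\times\Id)^*\mathscr U_n$. The Whitney formula gives $c(\E_\Phi)\,c(\F)=1+(w_1+w_2+\cdots)\tau$, and also $c(\E)\,c(\F)=1$. Hence
$$
c(\E_\Phi)\;=\;c(\E)\,\big(1+(w_1+w_2+\cdots)\,\tau\big)\;.
$$
The components of degree $2$ and $4$ are the identities \eqref{eq:chern}.
\end{proof}

\noindent
In particular, $w_1$ and $w_2$ are determined by $\E_\Phi$. They are therefore independent of the choices made in \eqref{eq:w}, and well defined on $\Vx^m(X)$.

\subsection{Complex vector bundles up to dimension five}

\begin{proposition}\label{prop:low}
Let $m\geqslant2$, and let $Y$ be a finite CW-complex of dimension at most $N:=\min\{5,2m\}$. Then the following map is bijective:
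$$
(c_1,c_2)\;:\;\Vc^m(Y)\;\longrightarrow\;H^2(Y)\oplus H^4(Y)\;.
$$
\end{proposition}

\begin{proof}
By (F1) and (F2), this map is composition with the map
$$
\gamma\;:\;G_m\;\longrightarrow\;K(\Z,2)\times K(\Z,4)
$$
given by the first two universal Chern classes. The homotopy groups of the target are $\Z$ in degrees $2$ and $4$, and $0$ otherwise. By (F1) and (F3), the same is true of $G_m$ in degrees up to $N$.

For $k=1,2$, the homomorphism induced by $\gamma$ on $\pi_{2k}$ sends a bundle $\V$ over $\Sp^{2k}$ to the integer $\langle c_k(\V),[\Sp^{2k}]\rangle$. It is surjective by (F5), and a surjective homomorphism $\Z\to\Z$ is bijective. Thus $\gamma$ is bijective on homotopy groups up to degree $N$. It is surjective in degree $N+1$, where the target group is zero. The claim follows from (F4).
\end{proof}

\subsection{The classification of chiral vector bundles}

\begin{proof}[Proof of Theorem \ref{theo:main}]
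(i) The bijection of Proposition \ref{prop:torus} respects tensor products. Together with (F2) and \eqref{eq:kunneth}, it gives isomorphisms of groups
$$
\Vx^1(X)\;\simeq\;\Vc^1(X\times\Sp^1)\;\simeq\;H^2(X\times\Sp^1)\;\simeq\;H^1(X)\oplus H^2(X)\;.
$$
By \eqref{eq:chern}, their composition is $(w_1,c_1)$.

(ii) and (iii). In both cases $\dim(X\times\Sp^1)=d+1\leqslant\min\{5,2m\}$. Propositions \ref{prop:torus} and \ref{prop:low}, together with \eqref{eq:kunneth}, give bijections
$$
\Vx^m(X)\;\simeq\;H^2(X\times\Sp^1)\oplus H^4(X\times\Sp^1)\;\simeq\;\bigoplus_{j=1}^4H^j(X)\;.
$$
By \eqref{eq:chern}, their composition is $(w_1,\,c_1,\,w_2+c_1w_1,\,c_2)$. Following it by the bijection
$$
(a_1,a_2,a_3,a_4)\;\longmapsto\;(a_1,\,a_2,\,a_3-a_2a_1,\,a_4)
$$
shows that $(w_1,c_1,w_2,c_2)$ is bijective. This proves (iii). It also proves (ii), since $H^4(X)=0$ for $d\leqslant3$.
\end{proof}

%--------------------%
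\section{Spheres and earlier approaches}\label{sec:comp}

\subsection{The case of spheres}
In \cite[Theorem 1.3]{DG}, the set $\Vx^m(\Sp^d)$ is identified with $\pi_d(\U(m))\oplus\pi_{d-1}(\U(m))$. Proposition \ref{prop:torus} recovers this in the stable range and shows that a quotient is needed in general. We write $\langle\cdot,\cdot\rangle$ for the Samelson product. This is the bilinear pairing of homotopy groups induced by the commutator $\U(m)\wedge\U(m)\to\U(m)$.

\begin{proposition}\label{prop:spheres}
Let $\lambda$ generate $\pi_1(\U(m))$. For all $d,m\geqslant1$ there is a bijection
$$
\Vx^m(\Sp^d)\;\simeq\;\coprod_{\alpha\in\pi_{d-1}(\U(m))}\pi_d(\U(m))\,\big/\,\Z\langle\lambda,\alpha\rangle\;,
$$
where $\alpha$ classifies the underlying vector bundle. If $m=1$ or $d<2m$, the right-hand side is $\pi_d(\U(m))\oplus\pi_{d-1}(\U(m))$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:torus} and (F1) we have $\Vx^m(\Sp^d)\simeq[\Sp^1,M]$, where $M:=\mathrm{Map}(\Sp^d,G_m)$. Since $G_m$ is simply connected, the path components $M_\alpha$ of $M$ are indexed by $\alpha\in\pi_d(G_m)\simeq\pi_{d-1}(\U(m))$. The evaluation fibration $M_\alpha\to G_m$ gives an exact sequence
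$$
\pi_2(G_m)\;\stackrel{\partial}{\longrightarrow}\;\pi_{d+1}(G_m)\;\longrightarrow\;\pi_1(M_\alpha)\;\longrightarrow\;0\;.
$$
Up to sign, $\partial$ is the Whitehead product with $\alpha$ \cite{Wh}, and Whitehead products in $G_m$ correspond to Samelson products in $\U(m)$ \cite{Sa}. Hence $\pi_1(M_\alpha)\simeq\pi_d(\U(m))/\Z\langle\lambda,\alpha\rangle$. This group is abelian, so it coincides with $[\Sp^1,M_\alpha]$.

For $m=1$ the products vanish because $\U(1)$ is abelian. For $d<2m$ they vanish because, by (F3), one of $\pi_{d-1}(\U(m))$ and $\pi_d(\U(m))$ is zero.
\end{proof}

\begin{remark}[The unstable range]{\upshape
Let $\iota:\Sp^3=\mathrm S\U(2)\to\U(2)$ be the inclusion, and let $\eta_k:\Sp^{k+1}\to\Sp^k$ be the suspended Hopf map. The groups $\pi_4(\U(2))$ and $\pi_5(\U(2))$ have order two, with generators $\iota\eta_3$ and $\iota\eta_3\eta_4$ \cite[Chapter V]{To}. Bott \cite{Bot2} proved that, for $m=r+s+1$, the Samelson product of generators of $\pi_{2r+1}(\U(m))$ and $\pi_{2s+1}(\U(m))$ is $r!\,s!$ times a generator of $\pi_{2m}(\U(m))$. The case $r=0$, $s=1$ gives $\langle\lambda,\iota\rangle=\iota\eta_3$, and therefore
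$$
\langle\lambda,\iota\eta_3\rangle\;=\;\langle\lambda,\iota\rangle\circ(\Id_{\Sp^1}\wedge\eta_3)\;=\;\iota\eta_3\eta_4\;\neq\;0\;.
$$
So in rank two over $\Sp^4$, the additional $\Z_2$ is present exactly when $c_2$ is even. Over $\Sp^5$, the set $\Vx^2(\Sp^5)$ has three elements, whereas $\pi_5(\U(2))\oplus\pi_4(\U(2))$ has four. Thus \cite[Theorem 1.3]{DG} does not hold for all $d$ and $m$. The discrepancy comes from the identification of based and free homotopy classes in \cite[Proposition 4.3]{DG}. It lies outside the range of Theorem \ref{theo:main}.
}\hfill$\blacktriangleleft$
\end{remark}

\subsection{Comparison with earlier work}
We end by comparing the proof with the original one and recording where its ingredients come from.

\medskip
\noindent
{\bf The De Nittis--Gomi proof.}
To our knowledge, the only earlier proof of Theorem \ref{theo:main} is the one in \cite{DG}. It constructs a classifying space and a universal object (Section 3 there), and identifies that space with an adjoint bundle (Appendix B). It then computes the homotopy groups of the space, the action of its fundamental group and, by a spectral sequence, its cohomology ring (Section 4). Finally it splits the Postnikov tower up to degree four, using two more spectral sequences and the cohomology of $K(\Z,3)$ and $K(\Z,4)$ (Section 5.4).

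None of these computations occurs above. The only classifying space we examine is the simply connected space $G_m$, and the only characteristic numbers we evaluate are those of two Hopf bundles. The low homotopy groups of $\U(m)$ are an input to both proofs. If a classifying space for chiral vector bundles is wanted, Proposition \ref{prop:torus} shows that the free loop space of $G_m$ is one.

\medskip
\noindent
{\bf Mapping tori in gauge theory.}
The correspondence between gauge transformations and bundles over $X\times\Sp^1$ is well known. Duncan \cite[Section 3]{Du} attributes it to Donaldson \cite[Section 2.5.2]{Do}, and proposes to detect the components of a gauge group by the characteristic classes of mapping tori. This is the closest precedent for our argument. Duncan carries out the plan for $\mathrm{PU}(r)$-bundles over manifolds of dimension at most three, relying on Woodward's classification of such bundles up to dimension four. Proposition \ref{prop:torus} is the same correspondence, stated for the equivalence relation of Definition \ref{def:chi}. Its stable form is the splitting $K^0(X\times\Sp^1)\simeq K^0(X)\oplus K^{-1}(X)$, and its physical counterpart is the dimensional reduction from class {\bf A} to class {\bf AIII} \cite{RSFL}.

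\medskip
\noindent
{\bf Classification by Chern classes.}
The extent to which Chern classes determine a complex vector bundle was studied by Peterson \cite{Pe} with Postnikov systems. Proposition \ref{prop:low} is a familiar low-dimensional statement of this kind, and its direct proof from Whitehead's theorem is folklore. The description of the generators of $H^\bullet(\U(n))$ through Chern classes, of which Lemma \ref{lem:gen} is a special case, goes back to Borel \cite{Bor}.

%--------------------%
\end{document}
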